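\documentclass[twoside,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\sO{{\mathcal O}}
\def\FF{{\mathbb F}}
\def\mm{{\mathfrak m}}
\def\qq{{\mathfrak q}}

\title{Non-Weierstrass Semigroups by Counting Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eisenbud and Schreyer defined \emph{special} numerical semigroups by a condition on free resolutions, and proved that they are never Weierstrass semigroups.

We give a short proof of their theorem, over any field, in which a count of relations replaces the structure theory of finite free resolutions. We also show directly from Riemann--Roch, without resolutions, that their example $\langle 6,9,13,16\rangle$ is not Weierstrass. The latter argument gives examples of every genus $g\geq 13$.
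\end{abstract}
\maketitle

\section*{Introduction}

By a \emph{semigroup} we mean an additive submonoid $S$ of the non-negative integers that omits only finitely many of them. The omitted numbers are its \emph{gaps}, their number is its \emph{genus}, and its least positive element is its \emph{multiplicity}. We call $S$ \emph{Weierstrass} over a field $k$ if there are a smooth, projective, geometrically connected curve $C$ over $k$ and a rational point $p\in C$ such that $S$ is the set of pole orders at $p$ of the regular functions on $C\setminus\{p\}$.

The main theorem of Eisenbud and Schreyer \cite{ES} says that a special semigroup (Definition~\ref{special}) is not Weierstrass. We reprove it as Theorem~\ref{main}. The hypothesis provides, among the six equations of a deformation of the semigroup ring, four equations whose relations are generated by four elements. Our observation is that if one of these equations had a nonzero linear term at a certain point, then five relations would be needed: three Koszul relations involving that equation, and two more for reasons of rank. Thus at most two of the six equations have linear terms there, which is too few in codimension $3$.

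The proof in \cite{ES} removes a common factor from the four equations, applies the Buchsbaum--Eisenbud structure theorem \cite{BE} to the $3\times 3$ minors of their relation matrix, and then uses the identity $J^3:J=J^2$ for a complete intersection $J$. The count makes all three steps unnecessary. Its ingredients are Nakayama's Lemma and Krull's Principal Ideal Theorem; these and the other textbook facts we use can be found in \cite{E}.

For the explicit examples one can dispense with resolutions altogether. Theorem~\ref{symmetric}, which is independent of the first two sections, shows that $\langle 6,9,13,16\rangle$ is not Weierstrass because it is obtained by deleting $3$ from the symmetric semigroup $\langle 3,13\rangle$, whose largest gap is $23$, and
$$
16<23-2\cdot 3.
$$
In Section~\ref{examples} we treat all the semigroups of \cite[Theorem 3.1]{ES} by this method. We do not revisit the computer verification in \cite{ES} that all semigroups of genus less than $13$ are Weierstrass.

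\subsection*{Background and history}
The question of which semigroups are Weierstrass goes back to Hurwitz \cite{H}. Pinkham \cite{P} translated it into a question about graded smoothings of semigroup rings. Buchweitz \cite{B} found a non-Weierstrass semigroup of genus $16$ by counting quadratic differentials. Komeda \cite{K} developed this method further, and Torres \cite{T} used coverings of curves to construct examples with prescribed largest gap. The examples in \cite{ES} were the first of genus less than $16$, and that paper gives a fuller history. We know of no other proof of its main theorem.

From \cite{ES} we keep the ideal $J$ of Proposition~\ref{the prime}, the reason it has codimension $4$, and the aim of showing that four equations vanish to second order along it. Proposition~\ref{section ring} is the easy direction of Pinkham's construction. The idea behind Proposition~\ref{count} is that of Nagata's change of rings theorem, which compares Betti numbers over a local ring $(T,\mm)$ and over $T/(f)$ when $f\notin\mm^2$ (see \cite{A}); we prove what we need directly.

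\subsection*{Notation}
We fix an arbitrary field $k$. The semigroup generated by $s_1,\dots,s_n$ is $\langle s_1,\dots,s_n\rangle$, and $k[S]\subset k[t]$ is the span of the $t^s$ with $s\in S$. We resolve $k[S]$ over the polynomial ring with one variable $x_i$ of degree $s_i$ for each minimal generator $s_i$, and we adjoin the parameters to this ring when resolving a deformation. The \emph{format} of a free complex lists the ranks of its terms.

Given $(C,p)$ as above, $R$ denotes the ring of regular functions on $C\setminus\{p\}$. It is integrally closed in $k(C)$ because $C$ is smooth.

\section{The section ring and a count of relations}

We begin with one fact about curves and one about local rings.

\subsection{The section ring}

\begin{proposition}\label{section ring}
If $S$ is the Weierstrass semigroup of $(C,p)$, then
$$
A=\bigoplus_{i\geq 0}H^0(C,\sO_C(ip))\,z^i\ \subset\ k(C)[z]
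$$
is a normal domain, flat over $k[z]$, and $A/zA\cong k[S]$ as graded rings.
\end{proposition}

\begin{proof}
Let $\tau$ be a local parameter at $p$. The homomorphism $A\to k[t]$ sending $fz^i$ to $(\tau^if)(p)\,t^i$ has image $k[S]$ and kernel $zA$. The $k[z]$-module $A$ is torsion free, hence flat. Finally, $A=R[z]\cap\sO_{C,p}[z/\tau]$, and both of these polynomial rings are integrally closed in $k(C)(z)$.
\end{proof}

Thus $A$ is a flat positively graded deformation of $k[S]$. If $S$ has $n$ minimal generators, then $A=k[z,x_1,\dots,x_n]/I$ for a homogeneous prime $I$ of codimension $n-1$. Since $z$ is a nonzerodivisor, the minimal free resolution of $A$ reduces modulo $z$ to that of $k[S]$. By the Auslander--Buchsbaum formula its length is $n-1$, the codimension of $I$.

\subsection{Four elements with four relations}

\begin{proposition}\label{count}
Let $(T,\mm)$ be a regular local ring, let $f_1,\dots,f_4\in\mm$, and let $Z\subset T^4$ be the module of relations among them. If $Z\subset\mm T^4$ and $Z$ can be generated by four elements, then every $f_i$ lies in $\mm^2$.
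\end{proposition}

\begin{proof}
Suppose that $f_1\notin\mm^2$, and consider the three relations
$$
\kappa_j=f_1e_j-f_je_1\qquad(j=2,3,4),
$$
where $e_1,\dots,e_4$ is the basis of $T^4$. If $\sum c_j\kappa_j\in\mm Z\subset\mm^2T^4$, then the $j$-th coordinate gives $c_jf_1\in\mm^2$, so $c_j\in\mm$. Hence the $\kappa_j$ are independent in $Z/\mm Z$. By Nakayama's Lemma, they generate $Z$ together with one further element.

Deleting the first coordinate and reducing modulo $f_1$ maps $Z$ onto the module of relations among $f_2,f_3,f_4$ over $\overline T=T/(f_1)$. This map kills the $\kappa_j$, so that module is cyclic. But $\overline T$ is regular, hence a domain, and the kernel of a map $\overline T^{\,3}\to\overline T$ has rank at least $2$. This is a contradiction.
\end{proof}

\section{Special semigroups are not Weierstrass}

Let $P$ be a positively graded polynomial ring over $k$. We consider homogeneous ideals $I$ for which the minimal free resolution of $P/I$ has the form
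$$
\FF:\qquad P\xleftarrow{\ \phi_1\ }P^6\xleftarrow{\ \phi_2\ }P^8\xleftarrow{\ \phi_3\ }P^3\longleftarrow 0.
$$

\begin{definition}[\cite{ES}]\label{special}
The resolution $\FF$ is \emph{special of format $\{1,6,8,3\}$} if it has an acyclic subcomplex of format $\{1,4,4,1\}$ whose terms are direct summands of those of $\FF$. A semigroup $S$ is \emph{special} if all flat positively graded deformations of $k[S]$ have minimal resolutions of this kind.
\end{definition}

If $\FF$ is special, we choose bases that begin with bases of the subcomplex, and write $\phi_1=(f_1,\dots,f_6)$. Then:
\begin{enumerate}
\item[(a)] The first column of $\phi_3$ has the form $(a_1,a_2,a_3,a_4,0,0,0,0)^t$.
\item[(b)] The columns of the upper left $4\times4$ block of $\phi_2$ generate the module of relations among $f_1,\dots,f_4$.
\end{enumerate}

Condition (a) tells us where to localize.

\begin{proposition}\label{the prime}
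Suppose that $I$ is prime of codimension $3$ and that $\FF$ satisfies \textup{(a)}. Then $J=(a_1,\dots,a_4)$ is a proper ideal. Each minimal prime $\qq$ of $J$ has codimension $4$, contains $I$, and contains every entry of the first four columns of $\phi_2$.
\end{proposition}

\begin{proof}
The ideal $J$ is proper because $\FF$ is minimal. For $f\in I$, multiplication by $f$ on $\FF$ is homotopic to zero, so $f\cdot\mathrm{id}_{P^3}=h\phi_3$ for some matrix $h$. The upper left entry of this equation shows that $f\in J$. Thus $I\subset J$, and the inclusion is strict because $I$ cannot be generated by four elements. As $I$ is prime, $\qq$ has codimension at least $4$.

By Krull's theorem the codimension is exactly $4$, and $JP_\qq$ cannot be generated by three elements. Hence no relation among the $a_i$ has a coefficient outside $\qq$. Since $\phi_2\phi_3=0$, the first four entries of any row of $\phi_2$ are the coefficients of such a relation.
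\end{proof}

\begin{theorem}\label{main}
If $I$ is prime of codimension $3$ and $\FF$ is special, then $P/I$ is not normal. Consequently, a special semigroup is not Weierstrass.
\end{theorem}

\begin{proof}
Take $\qq$ as in Proposition~\ref{the prime}, and let $(T,\mm)$ be the $4$-dimensional regular local ring $P_\qq$. By (b) and that proposition, the relations among $f_1,\dots,f_4\in\mm$ are generated by four elements of $\mm T^4$. Proposition~\ref{count} gives $f_1,\dots,f_4\in\mm^2$. The $1$-dimensional local domain $T/IT$ therefore has cotangent space
$$
\mm/(\mm^2+Tf_5+Tf_6),
$$
of dimension at least $2$. So $T/IT$ is not a discrete valuation ring, and $P/I$ is not normal.

If a special semigroup were Weierstrass, this would apply to the normal ring $A$ of Proposition~\ref{section ring}, a contradiction.
\end{proof}

This completes the proof of the main theorem. Eisenbud and Schreyer apply it through conditions that involve only $k[S]$, and this form of the result also follows quickly. They call $S$ \emph{degree-special} if the minimal resolution of $k[S]$ has format $\{1,6,8,3\}$ and, in suitable homogeneous bases:
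\begin{enumerate}
\item the entries of $\phi_3$ in column $1$, rows $5$--$8$, have negative degree;
\item the entries of $\phi_2$ in rows $5$--$6$, columns $1$--$3$, have degree less than the multiplicity of $S$;
\item the upper left blocks of $\phi_1,\phi_2,\phi_3$, of sizes $1\times4$, $4\times4$ and $4\times1$, form an acyclic complex.
\end{enumerate}
Here the degree of an entry, zero or not, is the one dictated by the gradings of the free modules.

\begin{corollary}\label{degree-special}
A degree-special semigroup is not Weierstrass.
\end{corollary}

\begin{proof}
Otherwise let $\FF$ be the minimal resolution of the ring $A$ of Proposition~\ref{section ring}, with homogeneous bases lifting the given ones. Condition (1) implies (a). Take $J$ and $\qq$ as in Proposition~\ref{the prime}. The same proposition, applied to $k[S]$, shows that $J+(z)$ has codimension $5$, so $z\notin\qq$.

Each entry in (2) is a scalar times a power of $z$ and lies in $\qq$, so it is zero. Since $\phi_2\phi_3=0$ and $a_4\neq0$, the entries of $\phi_2$ in rows $5$--$6$ of column $4$ vanish too. Thus the upper left blocks form a subcomplex $\FF'$. By (3), $\FF'/z\FF'$ is acyclic, so $H_i(\FF')=zH_i(\FF')$ for $i>0$, and these modules vanish by the graded Nakayama Lemma. Hence $\FF$ is special, contradicting Theorem~\ref{main}.
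\end{proof}

\section{Examples of every genus $\geq13$, without resolutions}\label{examples}

A semigroup $H$ with largest gap $\ell$ is \emph{symmetric} if, for every integer $n$, exactly one of $n$ and $\ell-n$ lies in $H$. Its genus is then $(\ell+1)/2$. By a classical result of Sylvester, $\langle a,b\rangle$ is symmetric with $\ell=ab-a-b$ whenever $a,b\geq2$ are coprime.

Given $(C,p)$ and $0\neq f\in k(C)$, write $\delta(f)=-\operatorname{ord}_p(f)$. For a subspace $V\subset k(C)$, let $\delta(V)$ be the set of values of $\delta$ on $V\setminus\{0\}$. If $\delta(V)$ is bounded below, then repeatedly cancelling leading terms at $p$ shows:
\begin{equation}\tag{$*$}
\text{if $f\notin V$, then some $v\in f+V$ has $\delta(v)\leq\delta(f)$ and $\delta(v)\notin\delta(V)$.}
\end{equation}
In particular, functions $x_i\in R$ whose pole orders generate the semigroup $\delta(R)$ generate $R$ as a $k$-algebra.

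\begin{theorem}\label{symmetric}
Let $H$ be a symmetric semigroup with largest gap $\ell$, let $e$ be a minimal generator of $H$, and set $S=H\setminus\{e\}$. If $e$ and all the minimal generators of $S$ are less than $\ell-2e$, then $S$ is not Weierstrass over any field.
\end{theorem}

\begin{proof}
Suppose that $S=\delta(R)$, and choose $x_i\in R$ whose pole orders are the minimal generators of $S$. By Riemann--Roch, an integer $n$ lies outside $S$ if and only if some differential regular on $C\setminus\{p\}$ has order exactly $n-1$ at $p$. Let $\eta$ be such a differential for $n=\ell$. The $R$-module
$$
L=\{f\in k(C)\mid f\eta\text{ is regular on }C\setminus\{p\}\}
$$
contains $R$, and
$$
\delta(L)=\{n\mid \ell-n\notin S\}=H\cup\{\ell-e\}.
$$

Choose $u\in L$ with $\delta(u)=e$, and set $M=R+ku$, so that $\delta(M)=H$. By $(*)$, every $f\in L$ with $\delta(f)<\ell-e$ lies in $M$. By hypothesis this applies to each $x_iu$. Thus $M$ is an $R$-module, and so is
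$$
N=M+uM=M+ku^2.
$$

Since $R$ is integrally closed and $u\notin R$, we have $u^2\notin M$. By $(*)$ we may write $N=M+kv$, where $\nu=\delta(v)$ satisfies $\nu\leq2e$ and $\nu\notin H$. Hence $\delta(N)=H\cup\{\nu\}$, which does not contain $\ell$. On the other hand, $\ell-\nu\in H$ by symmetry, and $\ell-\nu\geq\ell-2e>e$. So $\ell-\nu=\delta(r)$ for some $r\in R$, and $rv\in N$ has pole order $\ell$, a contradiction.
\end{proof}

\begin{corollary}\label{all genera}
Each semigroup $S$ in the following table has genus $g$ and is not Weierstrass over any field. Every genus $g\geq13$ occurs.
\begin{center}
\small
\begin{tabular}{lllcc}
\toprule
$g$ & $S$ & $H$ & $e$ & $\ell-2e$\\
\midrule
$g\geq13$, $3\nmid g$ & $\langle6,9,g,g+3\rangle$ & $\langle3,g\rangle$ & $3$ & $2g-9$\\
$g=15$ & $\langle8,10,13,15\rangle$ & $\langle5,8\rangle$ & $5$ & $17$\\
$g\geq17$ & $\langle8,12,18,22,b,b+4\rangle$ & $\langle4,18,b\rangle$ & $4$ & $b+6$\\
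\bottomrule
\end{tabular}
\end{center}
In the last row $b=2g-17$.
\end{corollary}

\begin{proof}
Each $H$ is symmetric with $\ell=2g-3$. In the first two rows this is Sylvester's result. In the last, the least elements of $H$ in the residue classes modulo $4$ are $0,18,b,b+18$. They are permuted by $w\mapsto b+18-w$, which gives symmetry with $\ell=b+14$.

If $H$ has minimal generators $e,b_1,\dots,b_r$, then $H\setminus\{e\}$ is generated by $2e$, $3e$, the $b_i$ and the $b_i+e$. So in each row $S=H\setminus\{e\}$, of genus $(\ell+1)/2+1=g$. The inequalities required by Theorem~\ref{symmetric} can be read from the table.
\end{proof}

The one remaining family in \cite[Theorem 3.1]{ES} is obtained by deleting two elements from a symmetric semigroup.

\begin{example}\label{two elements}
Let $h\geq19$ be prime to $3$, and let $H=\langle3,h\rangle$, so that $\ell=2h-3$. We claim that the semigroup
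$$
S=\langle6,15,h,h+3\rangle=H\setminus\{3,9\},
$$
of genus $h+1$, is not Weierstrass.

Otherwise define $L$ and the $x_i$ as above, with $\delta(x_1)=6$. Now $\delta(L)=H\cup\{\ell-9,\ell-3\}$. Choose $u\in L$ with $\delta(u)=3$ and set $M=R+ku+kx_1u$, so that $\delta(M)=H$. The functions $x_1^2u$ and $x_iu$ have pole order at most $h+6<\ell-9$, so they lie in $M$. Hence $x_1M\subset M$, and then $x_i(x_1u)=x_1(x_iu)\in M$. Thus $M=R+Ru$ is an $R$-module, and $N=M+uM$ is an $R$-module with $\dim_kN/M\leq2$.

Again $u^2\notin M$ because $u$ is not integral over $R$, so $\delta(N)$ contains some $\nu\leq6$ outside $H$. The number $\ell-\nu$ lies in $H$ and exceeds $h+3$, so it is a sum $s+s'$ of positive elements of $S$. Then $\nu$, $\nu+s=\ell-s'$ and $\ell$ are three distinct elements of $\delta(N)\setminus H$. This contradicts $\dim_kN/M\leq2$.
\end{example}

\begin{remark}
\begin{enumerate}
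\item These arguments cover all twelve degree-special semigroups of genus at most $20$ listed in \cite[Table 2]{ES}. The four not treated above come from Theorem~\ref{symmetric}, on deleting the smaller generator from $\langle4,9\rangle$, $\langle4,11\rangle$, $\langle5,9\rangle$ and $\langle4,13\rangle$.

\item According to \cite{ES}, there is no degree-special semigroup of genus $18$. Corollary~\ref{all genera} gives the example $\langle8,12,18,19,22,23\rangle$ in that genus. Examples of genus $18$ and larger multiplicity were already known by Buchweitz's method \cite{K}.
\end{enumerate}
\end{remark}

\end{document}
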